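\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\La}{\Lambda}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
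\numberwithin{equation}{section}

\begin{document}

\title[A counterexample to Iyama's conjecture]{A counterexample to Iyama's derived equivalence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every field and every odd $d\geq 5$, there is a finite
dimensional Gorenstein algebra whose category of Cohen--Macaulay modules
contains two $d$-cluster tilting objects with derived inequivalent
endomorphism algebras. This disproves a conjecture of Iyama, which is a
theorem for $d=2$. The construction uses a higher cluster category in which
the translation is a power of a rotation. The two endomorphism algebras are
distinguished by counting diagonals in a polygon modulo $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra, let $T$ be a cotilting $A$-module and
let ${}^\perp T$ be the category of modules $X$ with $\Ext^{>0}_A(X,T)=0$.
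Iyama conjectured in \cite[5.3]{Iy1} that all $d$-cluster tilting (or maximal
$(d-1)$-orthogonal) objects of ${}^\perp T$ have derived equivalent
endomorphism algebras. The conjecture, which he stated more generally for
orders, is the analogue in higher Auslander--Reiten theory of the conjectures
of Bondal--Orlov and Van den Bergh \cite{VdB} on crepant resolutions.

Let $m\geq 1$ and $d=2m+3$. Our main result, Theorem~\ref{thm:main}, is that
the conjecture fails for this $d$ over every field. The algebra $A$ is
Gorenstein and $T=A$, so that ${}^\perp T$ is the Frobenius category of
Cohen--Macaulay modules. For $d=5$ it has five simple modules. The Cartan
matrices of the two endomorphism algebras are not even congruent modulo $2$.

Iyama proved the conjecture for $d=2$, and for larger $d$ under an additional
orthogonality assumption on the two objects \cite[5.3]{Iy1}. Objects related
by mutation have derived equivalent endomorphism algebras (see \cite{HX}), and
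the corresponding statement for noncommutative crepant resolutions is known in
dimension at most three \cite{IW}. The related problem of lifting $d$-cluster
tilting objects to silting objects has been studied in \cite{HI}. We know of
no earlier counterexample to the conjecture.

Our construction resembles Baur and Marsh's description of the higher
cluster categories of type $A$ \cite{BM}. In their model the shift is the
rotation of a polygon, and the translation is a power of this rotation.
Dividing by another power of the rotation gives a smaller orbit category, in
which cluster tilting objects are symmetric dissections (see \cite{DI,BHH}).
A similar pattern appears here for a noncommutative projective
$3$-space. The translation becomes the twist by the canonical bundle, which we
write as $\rho^{-2m}$ for a rotation $\rho$, and we pass to a category in which
$\rho^{-1}$ becomes the shift. Modulo $2$, the line bundles are the vertices
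of a $4m$-gon, which $\rho$ turns through two steps. The new feature is a
spherical object, whose twist replaces a vertex by a triangle. We show that
the Cartan matrix detects the one side of this triangle which joins two
vertices of the same parity.

Several other ingredients are known. The use of trivial extensions to realise
orbit categories goes back to Happel \cite{Hap} and Keller \cite{Kel}. Our
first cluster tilting object is a variant of those which Hanihara \cite{Han}
obtains from graded Calabi--Yau algebras. Spherical twists are due to Seidel
and Thomas \cite{ST}, and Dugas \cite{Dug} used them to produce stable
autoequivalences which are not induced by derived equivalences.

\section{Notation and definitions}\label{se:notation}

Throughout, $k$ is a field, $m\geq 1$ and $d=2m+3$. Algebras and equivalences
are $k$-linear, and modules are finitely generated right modules. In a
triangulated category we write
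$\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])$.

A finite dimensional algebra $\La$ is \emph{Gorenstein} if it has finite
injective dimension on both sides. Then $\La$ is a cotilting module, and we put
$\CM\La={}^\perp\La$. We use the following standard facts
\cite{AB,Buc}, which also hold for graded modules over a $\Z$-graded $\La$.
\begin{itemize}
\item[(G1)] $\CM\La$ is closed under kernels of epimorphisms. It is a
Frobenius category whose projective objects are the projective modules. Its
stable category is equivalent to the quotient of $D^b(\mod\La)$ by the perfect
complexes.
\item[(G2)] Every module $H$ fits into an exact sequence
$0\to Y\to X\to H\to 0$ with $X\in\CM\La$ and with $\pd Y$ at most the
injective dimension of $\La$.
\end{itemize}

\begin{definition}
An object $M$ of $\CM\La$ is \emph{$d$-cluster tilting} if
\begin{align*}
\add M&=\{X\in\CM\La:\Ext^n_\La(M,X)=0\text{ for }0<n<d\}\\
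&=\{X\in\CM\La:\Ext^n_\La(X,M)=0\text{ for }0<n<d\}.
\end{align*}
\end{definition}

The \emph{Cartan form} of a module $M$ is the bilinear form $\dim\Hom(-,-)$ on
the split Grothendieck group $K(M)$ of $\add M$. It is the Euler form of the
category of perfect complexes over $\End(M)$. Its isometry class is therefore
a derived invariant of $\End(M)$.

\begin{definition}
For a bilinear form $b$ over $\FF_2$, let
\[
\Rad b=\{x: b(x,y)=b(y,x)\text{ for all }y\}.
\]
The \emph{parity} $\iota(b)\in\FF_2$ is $0$ if $b(x,x)=0$ for all
$x\in\Rad b$, and is $1$ otherwise. The parity of an integral form is that of
its reduction modulo $2$.
\end{definition}

Isometric forms have the same parity.

\section{A bilinear form on a polygon}\label{se:polygon}

Let $\Pi$ be a $4m$-gon with vertex set $\Z/4m$, and let $\rho$ be the rotation
$v\mapsto v+2$. Its orbits are the set $\Pi_0$ of even vertices and the set
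$\Pi_1$ of odd vertices. We call a diagonal \emph{even} if its endpoints lie
in the same orbit. These are exactly the diagonals which are not $2$-diagonals
in the sense of \cite{BM}. For a set $W$ of vertices, put $W_i=W\cap\Pi_i$, and
let
\[
\delta(W)=\binom{|W_0|}{2}+\binom{|W_1|}{2}
\]
be the number of even diagonals with both endpoints in $W$.

Let $F$ be the $\FF_2$-vector space of sets of vertices, with the pairing
$u\cdot u'=|u\cap u'|$, and let $F'$ be the subspace of subsets of $\{0,1\}$.

\begin{definition}\label{def:bW}
For $W\in F$, let $b_W$ be the bilinear form on
$F\oplus F'\oplus\FF_2\omega$ given, for $x=(u,e)$ and $x'=(u',e')$ in
$F\oplus F'$, by
\begin{gather*}
b_W(x,x')=u\cdot u'+(u+e)\cdot(\rho u'+e'),\\
b_W(x,\omega)=b_W(x,(W,0)),\qquad b_W(\omega,x)=0,\qquad
b_W(\omega,\omega)=1.
\end{gather*}
\end{definition}

\begin{prop}\label{prop:parity}
We have $\iota(b_W)=1+m|W|+\delta(W)$ in $\FF_2$.
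\end{prop}

\begin{proof}
Write $b=b_W$ and $\partial u=u+\rho u$. The sets $\partial u$ are exactly
those which meet both $\Pi_i$ in an even number of vertices. To $x=(u,e)$ we
attach $y=\partial u+e$. The map $x\mapsto y$ is onto $F$, and $i\in e$ if and
only if $|y_i|$ is odd. We claim that
\begin{align}
b(x,x')+b(x',x)&=y\cdot y'+|y_0||y'_0|+|y_1||y'_1|,\label{eq:p1}\\
b(x,\omega)&=y\cdot\rho W,\label{eq:p2}\\
b(x,x)&=\lceil |y_0|/2\rceil+\lceil |y_1|/2\rceil.\label{eq:p3}
\end{align}
The left hand side of \eqref{eq:p1} expands to
$\partial u\cdot\partial u'+\partial u\cdot e'+e\cdot\partial u'
=y\cdot y'+e\cdot e'$. Equation \eqref{eq:p2} follows from
$u\cdot W=\rho u\cdot\rho W$. For \eqref{eq:p3}, note that
\[
b(x,x)=u\cdot\partial u+e\cdot\partial u+|e|,\qquad
u\cdot\partial u=|u\setminus\rho u|=|\partial u|/2 .
\]
The two orbits contribute separately, so we may assume that
$u,e\subseteq\Pi_i$. If $e$ is empty we get $|y|/2$. If $e=\{i\}$ then
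$|\partial u|$ is $|y|+1$ or $|y|-1$, according as $i\in\partial u$ or not. In
both cases we get $(|y|+1)/2$ modulo $2$. This proves the claim.

By \eqref{eq:p1} and \eqref{eq:p2}, the vector $x+\mu\omega$ lies in $\Rad b$
if and only if
\[
y_i+|y_i|\,\Pi_i=\mu\,\rho W_i\quad(i=0,1)\qquad\text{and}\qquad
y\cdot\rho W=0 .
\]
Recall that $|\Pi_i|=2m$ is even. If $\mu=0$, the conditions force $y=0$, and
so $b(x,x)=0$. If $\mu=1$, the first condition has the unique solution
\[
y_i=\rho W_i\ \text{ if $|W_i|$ is even},\qquad
y_i=\Pi_i\setminus\rho W_i\ \text{ if $|W_i|$ is odd},
\]
and this also satisfies the second. In either case
$\lceil|y_i|/2\rceil\equiv\binom{|W_i|}{2}+m|W_i|$ modulo $2$. Hence $\Rad b$
contains vectors $x+\omega$, and each of them has
\[
b(x+\omega,x+\omega)=b(x,x)+1=1+m|W|+\delta(W).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:triangle}
For the single vertex $W=\{0\}$ we get $\iota(b_W)=m+1$. The triangle
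$W=\{1,2m,2m+1\}$ has exactly one even diagonal, namely $(1,2m+1)$, and so
$\iota(b_W)=m$.
\end{ex}

\section{A noncommutative projective space}\label{se:space}

\subsection{Line bundles and a spherical point}

Let $\g$ be the Lie algebra $k^3$ with the vector product, so that the bracket
$\bigwedge^2\g\to\g$ is bijective. Let
\[
R=\bigoplus_{i\geq0}U(\g)_{\leq i}\,z^i
\]
be the Rees algebra of its enveloping algebra. Over $\mathbb C$ this is the
homogenised $\mathfrak{sl}_2$ of \cite{LS}. The element $z$ is central and
regular, and $R/zR$ is a polynomial ring in three variables. Hence $R$ is
noetherian and Artin--Schelter regular of dimension $4$, and
$\dim R_i=\binom{i+3}{3}$.

Homogenising the Chevalley--Eilenberg resolution of the trivial module gives a
complex of graded modules
\begin{equation}\label{eq:CE}
0\to R(-3)\to R(-2)^3\to R(-1)^3\to R\to k[z]\to0 .
\end{equation}
It is exact, since modulo $z$ it is the Koszul complex. The cone of
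multiplication by $z$ on this resolution is a resolution
\begin{equation}\label{eq:koszul}
0\to R(-4)\to R(-3)^4\to R(-2)^6\to R(-1)^4\to R\to k\to0 .
\end{equation}

Let $\X$ be the category of graded $R$-modules modulo the finite dimensional
ones, and let $\OO$ and $V$ be the images of $R$ and $k[z]$. By
\cite[Theorem 8.1]{AZ},
\begin{equation}\label{eq:coh}
\dim\Ext^n_\X(\OO(a),\OO(c))=
\begin{cases}
\dim R_{c-a}&\text{if }n=0,\\
\dim R_{a-c-4}&\text{if }n=3,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Since $R$ has finite global dimension, the $\OO(a)$ generate $D^b(\X)$ as a
triangulated category. By \eqref{eq:koszul} and \eqref{eq:coh}, any four
consecutive ones form a full strong exceptional collection.

Let $J$ be the kernel of the epimorphism $\OO\to V$.

\begin{lemma}\label{lm:twist}
There is an autoequivalence $\Phi$ of $D^b(\X)$ with
$\Phi(\OO(a))\cong J(a)$ for all $a\in\Z$. It fixes the class of $V$ in the
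Grothendieck group.
\end{lemma}

\begin{proof}
Multiplication by $z$ gives $V\cong V(1)$. So for each $a$ we obtain from
\eqref{eq:CE} an exact sequence
\begin{equation}\label{eq:V}
0\to\OO(a-3)\to\OO(a-2)^3\to\OO(a-1)^3\to\OO(a)\xrightarrow{\,p_a\,}V\to0 ,
\end{equation}
with $\ker p_a=J(a)$. By \eqref{eq:coh}, $\Hom^\bullet(\OO(a),V)$ is spanned by
$p_a$. Using the sequence for $a+3$, we see that $\Hom^\bullet(V,\OO(a))$ is
one-dimensional and lies in degree $3$.

Applying $\Hom(-,V)$ to the resolution \eqref{eq:V} gives the cochain complex
\[
\textstyle k\to\g^*\to\bigwedge^2\g^*\to\bigwedge^3\g^*
\]
of $\g$. Its middle map is bijective, so the outer maps vanish. Thus
$\Hom^\bullet(V,V)$ is $k$ in degrees $0$ and $3$ and zero otherwise. The same
resolution shows that $p_a$ induces an isomorphism
$\Ext^3(V,\OO(a))\to\Ext^3(V,V)$. Hence the composition pairing
\[
\Hom^\bullet(X,V)\otimes\Hom^\bullet(V,X)\to\Ext^3(V,V)
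\]
is perfect for $X=\OO(a)$, and so for all $X$ by the five lemma.

This says that $V$ is $3$-spherical. By \cite[Proposition 2.10]{ST} the dual
twist $\Phi$, which fits into triangles
\[
\Phi X\to X\to\Hom^\bullet(X,V)^*\otimes V\to\Phi X[1],
\]
is an autoequivalence. Taking $X=\OO(a)$ and $X=V$ gives the two assertions.
\end{proof}

\subsection{The rotation}

Let $\D=D^b(\X^m)$ be the product of $m$ copies of $D^b(\X)$. We regard objects
of $D^b(\X)$ as lying in the first copy, and we let $\Phi$ act on each copy.
Define autoequivalences of $\D$ by
\[
\rho(X_0,\dots,X_{m-1})=(X_{m-1}(2),X_0,\dots,X_{m-2}),\qquad G=\rho[1].
\]
Thus $\rho^m=(2)$. For $i\in\Z$ and $a\in\{0,1\}$ put $L_{2i+a}=\rho^i\OO(a)$.
Then $L_0,\dots,L_{4m-1}$ are the objects $\OO,\OO(1),\OO(2),\OO(3)$ in all $m$
copies. Their classes form a basis of the Grothendieck group $K$ of $\D$. Let
$\chi$ be the Euler form on $K$.

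\begin{lemma}\label{lm:mod2}
There is an isomorphism $K/2K\to F$ sending $[L_v]$ to the vertex $v$ for all
$v\in\Z$. It takes $\chi$ to the pairing on $F$, the functor $\rho$ to the
rotation $\rho$, and $[V]$ to the rectangle $\{0,1,2m,2m+1\}$.
\end{lemma}

\begin{proof}
We have $L_{v+4m}=L_v(4)$, and $[\OO(a+4)]\equiv[\OO(a)]$ modulo $2$ by
\eqref{eq:koszul}. For $0\leq a,c\leq3$, the number $\chi(\OO(a),\OO(c))$ is
$1$ if $a=c$, and is one of $0,4,10,20$ otherwise. The last assertion follows
from \eqref{eq:V} with $a=3$, since $\OO(2)=L_{2m}$ and $\OO(3)=L_{2m+1}$.
\end{proof}

\subsection{Two invariant subcategories}

From now on $N$ denotes either $\OO$ or $J$. Put
\[
E_a=N(a)[m\lfloor a/2\rfloor]\quad(a\in\Z),\qquad
\U=\add\{G^iE_0,\,G^iE_1: i\in\Z\}.
\]
We have $G^mE_a=E_{a+2}$, so the $E_a$ are the indecomposable objects of $\U$
lying in the first copy. By \eqref{eq:coh} and Lemma~\ref{lm:twist}, the
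following hold for both choices of $N$.
\begin{itemize}
\item[(E1)] Any four consecutive $E_a$ form a full exceptional collection in
$D^b(\X)$.
\item[(E2)] If $c\geq a$, then $\Hom^\bullet(E_a,E_c)$ lies in degree
$m(\lfloor a/2\rfloor-\lfloor c/2\rfloor)\leq0$.
\item[(E3)] If $c\leq a-4$, then $\Hom^\bullet(E_a,E_c)$ lies in degree
$3+m(\lfloor a/2\rfloor-\lfloor c/2\rfloor)\geq d$. For $c=a-4$ it is
one-dimensional and lies in degree $d$.
\end{itemize}
The next result is of the same kind as \cite[Theorem 1.23]{Iy2}.

\begin{prop}\label{prop:U}
An object $X$ of $\D$ lies in $\U$ if and only if $\Hom(\U,X[n])=0$ for
$0<n<d$.
\end{prop}

\begin{proof}
The objects of $\U$ satisfy the condition by (E1)--(E3). Conversely, let $X$ be
an indecomposable object satisfying it. Applying a power of $G$, we may assume
that $X$ lies in the first copy.

The object $X$ is built from finitely many shifts of $E_0,\dots,E_3$. So
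$\Hom^\bullet(E_c,X)$ lies in negative degrees for $c\ll0$ and in positive
degrees for $c\gg0$. By (E1) it cannot vanish for four consecutive values of
$c$. There is therefore a least $a$ such that $\Hom(E_{a+4},X[n])\neq0$ for
some $n>0$. By assumption $n\geq d$.

Put $X_4=X$, and define $X_3,X_2,X_1$ by the triangles
\[
\Hom^\bullet(E_{a+i},X_{i+1})\otimes E_{a+i}\to X_{i+1}\to X_i\to .
\]
By the minimality of $a$, (E2) and descending induction on $i$, the space
$\Hom^\bullet(E_c,X_i)$ lies in degrees $\leq0$ for $a\leq c<a+i$. Also $X_1$
lies in the triangulated subcategory generated by $E_a$. We obtain a triangle
\[
X'\to X\to X_1\to X'[1],
\]
in which $X_1$ is a direct sum of objects $E_a[l]$ with $l\geq0$, and $X'$ is
an iterated extension of objects $E_c[l]$ with $a<c<a+4$ and $l\geq0$.

By (E1) we have $\Hom^\bullet(E_{a+4},X')=0$. So
$\Hom(E_{a+4},X_1[n])\neq0$, and (E3) shows that $E_a[d-n]$ is a summand of
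$X_1$. This forces $n=d$. Since $\Hom(E_a,X'[1])=0$ by (E2), the split
monomorphism $E_a\to X_1$ lifts to $X$. Hence $X\cong E_a$.
\end{proof}

\section{Cluster tilting modules over a trivial extension}\label{se:trivial}

Let
\[
P=L_0\oplus\dots\oplus L_{4m-1},\qquad B=\End(P),\qquad C=\Hom(P,\rho P).
\]
The algebra $B$ is a product of directed algebras with four vertices, so it has
global dimension at most $3$. We identify $\D$ with $D^b(\mod B)$ by means of
the tilting object $P$. The space $C$ is a $B$-bimodule, the left action being
through $\rho$. By \eqref{eq:coh} we have $\Ext^{>0}(P,\rho P)=0$. Computing on
bounded complexes in $\add P$, we see that $\rho$ becomes
$-\otimes^{\mathbf L}_BC$. As $\rho$ is an autoequivalence,
$\RHom_B(C,C)=B$, and the summands of $C$ generate $\D$.

Let $\La=B\oplus C$ be the trivial extension, so that $C^2=0$. We grade it with
$B$ in degree $0$ and $C$ in degree $1$. We write $\gr\La$ for the category of
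graded modules, with $X\langle i\rangle_l=X_{l+i}$. Objects of $\D$ are regarded
as complexes of graded $\La$-modules concentrated in internal degree $0$.

The following lemma is a case of known results (see \cite{MY}). We include a
proof, which for (c) follows the method of \cite{Orl}.

\begin{lemma}\label{lm:happel}
\begin{itemize}
\item[(a)] The algebra $\La$ is Gorenstein, of injective dimension at most $3$.
For $X,Y\in\D$ we have
$\Hom^\bullet_\La(X,Y\otimes^{\mathbf L}_B\La)\cong\Hom^\bullet_\D(X,\rho Y)$.
\item[(b)] For $X,Y\in\D$, the space
$\Hom^\bullet_{\gr\La}(X,Y\langle i\rangle)$ is zero if $i>0$, and is
isomorphic to $\Hom^\bullet_\D(X,G^iY)$ if $i\leq0$.
\item[(c)] The natural functor from $\D$ to the quotient of $D^b(\gr\La)$ by
the perfect complexes is an equivalence. In this quotient
$X\langle1\rangle\cong GX$ for all $X\in\D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\RHom_B(C,C)=B$, multiplication followed by the projection
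$\La\to C$ gives an isomorphism of $B$-$\La$-bimodules
\begin{equation}\label{eq:coind}
\La\cong\Hom_B(\La,C)=\RHom_B(\La,C).
\end{equation}
The formula follows by adjunction. An injective resolution of $C$ over $B$
gives one of $\La$, of length at most $3$. Since $B^*$ is built from summands
of $C$, the injective cogenerator $\La^*=\RHom_B(\La,B^*)$ is perfect. So $\La$
is Gorenstein.

(b) A minimal projective resolution of $X$ lies in internal degrees $\geq0$,
which gives the case $i>0$. There is a triangle
\begin{equation}\label{eq:triangle}
(\rho X)\langle-1\rangle\to X\otimes^{\mathbf L}_B\La\to X\to
(GX)\langle-1\rangle .
\end{equation}
The space
$\Hom^\bullet_{\gr\La}(X\otimes^{\mathbf L}_B\La,Y\langle i\rangle)$ is
$\Hom^\bullet_\D(X,Y)$ for $i=0$ and is zero otherwise. The case $i\leq0$
follows by descending induction.

(c) The last assertion follows from \eqref{eq:triangle}. Let $X,Y\in\D$, and
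let $Q$ be a bounded complex of graded projective modules. Let $Q'$ be the
subcomplex generated in negative internal degrees, and put $Q''=Q/Q'$. Then
$\Hom^\bullet_{\gr\La}(Q',Y)=0$. By \eqref{eq:coind}, in which $C$ has degree
$1$, we have $\Hom^\bullet_{\gr\La}(X,\La\langle i\rangle)=0$ for $i\neq1$.
Hence $\Hom^\bullet_{\gr\La}(X,Q'')=0$.

It follows that every composite $X\to Q\to Y$ vanishes. Together with (b), this
shows that the functor is faithful. A morphism from $X$ to $Y$ in the quotient
is represented by maps $f:X\to Z$ and $s:Y\to Z$, where the cone $Q$ of $s$ is
perfect. Let $Z'$ be the cocone of $Z\to Q\to Q''$. Then $f$ lifts to $Z'$, and
by the octahedral axiom $s$ has a lift with cone $Q'$. This lift is a split
monomorphism, because $\Hom(Q',Y[1])=0$. So the morphism comes from $\D$, and
the functor is full. Its essential image is a triangulated subcategory which is
closed under $\langle\pm1\rangle$ and contains the simple modules of degree
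$0$. Hence the functor is dense.
\end{proof}

By (G1) we can choose graded Cohen--Macaulay modules $T_0$ and $T_1$ which
become isomorphic to $E_0$ and $E_1$ modulo perfect complexes. Put
\[
M_N=\La\oplus T_0\oplus T_1 .
\]

\begin{prop}\label{prop:CT}
The module $M_N$ is $d$-cluster tilting in $\CM\La$.
\end{prop}

\begin{proof}
Write $M=M_N$, and let $\Gamma=\End_\La(M)$, a finite dimensional graded
algebra. If $X$ is a graded Cohen--Macaulay module, then
$\Ext^n_\La(M,X)=\bigoplus_i\Ext^n_{\gr\La}(M\langle i\rangle,X)$. So
Proposition~\ref{prop:U} and Lemma~\ref{lm:happel}(c) show that
$\Ext^n_\La(M,M)=0$ for $0<n<d$, and that $X\in\add M$ whenever
$\Ext^n_\La(M,X)=0$ for $0<n<d$. To deal with modules which admit no grading,
we bound the global dimension of $\Gamma$.

Let $X=X_0$ be a graded Cohen--Macaulay module. Choose exact sequences of
graded modules
\[
0\to X_{l+1}\to M_l\to X_l\to0\qquad(l\geq0)
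\]
with $M_l\in\add M$ which remain exact under $\Hom_\La(M,-)$. For $0<n<d$ we
have $\Ext^n_\La(M,X_{d-1})\cong\Ext^1_\La(M,X_{d-n})=0$. So
$X_{d-1}\in\add M$, and $\pd_\Gamma\Hom_\La(M,X)\leq d-1$.

Next let $H$ be any graded module, and take a graded sequence
$0\to Y\to X\to H\to0$ as in (G2). Since $M$ is Cohen--Macaulay,
$\Hom_\La(M,-)$ is exact on this sequence and on a projective resolution of $Y$
of length at most $3$. Hence
\[
\pd_\Gamma\Hom_\La(M,H)\leq\max(d-1,4)=d-1 .
\]
Every simple $\Gamma$-module can be graded, and so has a second syzygy of the
form $\Hom_\La(M,H)$ with $H$ graded. Thus $\Gamma$ has global dimension at
most $d+1$.

Now let $X$ be any object of $\CM\La$. It is the kernel of a map between
projective modules, so $\Hom_\La(M,X)$ is a second syzygy over $\Gamma$ and has
projective dimension at most $d-1$. As $\La\in\add M$, this gives an exact
sequence
\[
0\to M_{d-1}\to\dots\to M_0\to X\to0
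\]
with $M_l\in\add M$. Writing $\mathcal M$ for the image of $\add M$ and $*$ for
extensions, we conclude that the stable category of $\CM\La$ is equal to
\[
\mathcal M*\mathcal M[1]*\dots*\mathcal M[d-1],\quad\text{and hence to}\quad
\mathcal M[1-d]*\dots*\mathcal M[-1]*\mathcal M .
\]
If $\Ext^n_\La(X,M)=0$ for $0<n<d$, the first expression shows that $X$ is a
summand of an object of $\mathcal M$. If $\Ext^n_\La(M,X)=0$ for $0<n<d$, the
second expression shows the same.
\end{proof}

\section{The Cartan forms}\label{se:cartan}

Let $K_N\subseteq K$ be the subgroup with basis $[E_0]=[N]$ and
$[E_1]=[N(1)]$.

\begin{prop}\label{prop:cartan}
There is an isomorphism $K\oplus K_N\to K(M_N)$ which sends $([L_v],0)$ to the
projective module $L_v\otimes_B\La$ for $0\leq v<4m$, and under which the Cartan
form becomes
\[
b\big((u,e),(u',e')\big)=\chi(u,u')+\chi(u+e,\rho u'+e').
\]
\end{prop}

\begin{proof}
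By Lemma~\ref{lm:happel}(c) and (E1)--(E3), the stable endomorphism algebra of
$T_0\oplus T_1$ is $\End_\D(E_0\oplus E_1)$. So $T_0$ and $T_1$ are
indecomposable and non-isomorphic in the stable category. Together with the
indecomposable projective modules they form a basis of $K(M_N)$.

Let $\chi_{\gr}$ be the Euler form of $D^b(\gr\La)$, which is defined by
Lemma~\ref{lm:happel}(b). If $X$ or $Y$ is perfect, then the ungraded Euler
characteristic $\chi_\La(X,Y)=\sum_i\chi_{\gr}(X,Y\langle i\rangle)$ is a
finite sum, as $\La$ is Gorenstein. There are graded perfect complexes $Q_0$
and $Q_1$ such that $[T_a]=[E_a]+[Q_a]$ in the Grothendieck group of
$D^b(\gr\La)$. We send $(0,[E_a])$ to $[T_a]-[Q_a]\in K(M_N)$, where $[Q_a]$ is
the alternating sum of the terms of $Q_a$. This defines the isomorphism.

If $X$ and $Y$ are Cohen--Macaulay and one of them is projective, then
$\dim\Hom_\La(X,Y)=\chi_\La(X,Y)$. By adjunction and
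Lemma~\ref{lm:happel}(a), it follows that
\begin{gather*}
b((u,0),(u',0))=\chi(u,u'+\rho u'),\\
b((u,0),(0,e'))=\chi(u,e'),\qquad b((0,e),(u',0))=\chi(e,\rho u').
\end{gather*}

We must still show that $b((0,e),(0,e'))=\chi(e,e')$. For $a,c\in\{0,1\}$ and
$i\in\Z$, Lemma~\ref{lm:happel}(c) gives
\[
\dim\Hom_{\gr\La}(T_a,T_c\langle i\rangle)
=\chi_{\gr}(T_a,T_c\langle i\rangle)
-\sum_{n>0}(-1)^n\dim\Hom_\D(E_a,G^iE_c[n]).
\]
By (E1)--(E3), the last sum is $\chi(E_a,G^iE_c)$ for $i<0$ and is zero for
$i\geq0$. By Lemma~\ref{lm:happel}(b) it therefore equals
$\chi_{\gr}(E_a,E_c\langle i\rangle)$ for all $i\neq0$, while
$\chi_{\gr}(E_a,E_c)=\chi(E_a,E_c)$. Substituting $[T_a]=[E_a]+[Q_a]$ and
summing over $i$, we obtain
\[
\dim\Hom_\La(T_a,T_c)=\chi(E_a,E_c)+\chi_\La(Q_a,T_c)+\chi_\La(T_a,Q_c)
-\chi_\La(Q_a,Q_c).
\]
This is the required equality.
\end{proof}

\section{Proof of the main result}\label{se:proof}

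The Cartan forms of $M_\OO$ and $M_J$ are still isometric, by means of $\Phi$.
We break this symmetry by adding a vertex to $\La$.

Let $Q=L_0\otimes_B\La$, and let $A$ be the one-point extension of $\La$ by the
projective module $Q$. An $A$-module is a triple $(H,X,f)$ consisting of a
vector space $H$, a $\La$-module $X$ and a map $f:H\otimes Q\to X$. We identify
$X$ with $(0,X,0)$. The indecomposable projective $A$-modules are those of
$\La$ together with $Q^+=(k,Q,1)$. For $X\in\mod\La$ and $n\geq0$ we have
\begin{equation}\label{eq:restrict}
\Ext^n_A(X,(H,Y,f))=\Ext^n_\La(X,Y),\qquad\Hom_A(Q^+,X)=0,
\end{equation}
and $\End_A(Q^+)=k$.

\begin{lemma}\label{lm:extension}
The algebra $A$ is Gorenstein, of injective dimension at most $4$, and
$M_N\oplus Q^+$ is $d$-cluster tilting in $\CM A$.
\end{lemma}

\begin{proof}
The simple module $S=(k,0,0)$ is injective and has projective dimension $1$.
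The injective envelope over $A$ of an injective $\La$-module $Y$ is
$(\Hom(Q,Y),Y,\mathrm{ev})$, whose quotient by $Y$ is a sum of copies of $S$.
The first assertion now follows from Lemma~\ref{lm:happel}(a).

By \eqref{eq:restrict} we have $\CM\La\subseteq\CM A$. Let
$Z=(H,X,f)\in\CM A$. Since $Z$ embeds in a projective module, $f$ is injective.
So there is an exact sequence
\[
0\to H\otimes Q^+\to Z\to X'\to0
\]
with $X'\in\mod\La$. Applying $\Hom_A(-,\La)$ and using \eqref{eq:restrict}, we
find that $X'\in\CM\La$. Hence the sequence splits. Thus the only
indecomposable object of $\CM A$ outside $\CM\La$ is the projective module
$Q^+$. The second assertion follows from Proposition~\ref{prop:CT} and
\eqref{eq:restrict}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $d\geq5$ be odd. There is a finite dimensional
Gorenstein $k$-algebra $A$, with $2d-5$ simple modules, such that
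$\CM A={}^\perp A$ contains two $d$-cluster tilting objects whose endomorphism
algebras are not derived equivalent.
\end{theorem}

\begin{proof}
Write $d=2m+3$. The algebra $A$ above has $4m+1$ simple modules. By
Lemma~\ref{lm:extension}, it suffices to show that the Cartan forms of
$M_\OO\oplus Q^+$ and $M_J\oplus Q^+$ have different parities.

Put $\omega=[Q^+]$. By \eqref{eq:restrict}, the Cartan form of $M_N\oplus Q^+$
extends the form $b$ of Proposition~\ref{prop:cartan} to
$K\oplus K_N\oplus\Z\omega$ by
\begin{equation}\label{eq:omega}
b(x,\omega)=b(x,([\OO],0)),\qquad b(\omega,x)=0,\qquad b(\omega,\omega)=1.
\end{equation}
For $N=\OO$, Lemma~\ref{lm:mod2} identifies its reduction modulo $2$ with the
form $b_W$ of Definition~\ref{def:bW}, where $W=\{0\}$.

Now let $N=J$, and let $\varphi$ be the isometry of $(K,\chi)$ induced by
$\Phi$. By Lemma~\ref{lm:twist}, $\varphi$ commutes with $\rho$, takes $K_\OO$
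to $K_J$, and satisfies $\varphi^{-1}[\OO]=[\OO]+[V]$. Apply $\varphi^{-1}$ to
both $K$ and $K_J$. This turns the Cartan form into the one for $N=\OO$, except
that $[\OO]$ is replaced by $[\OO]+[V]$ in \eqref{eq:omega}. By
Lemma~\ref{lm:mod2}, its reduction modulo $2$ is $b_W$, where
\[
W=\{0\}+\{0,1,2m,2m+1\}=\{1,2m,2m+1\}.
\]
By Example~\ref{ex:triangle}, the two parities are $m+1$ and $m$.
\end{proof}

\begin{ex}
Let $m=1$, so that $d=5$ and $\Pi$ is a square. The algebra $A$ has dimension
$313$. Let $v_1,\dots,v_7$ be the basis
$[L_0],\dots,[L_3],[E_0],[E_1],\omega$ of $K\oplus K_N\oplus\Z\omega$. The two
Cartan forms have the matrices
\[
\left(\begin{smallmatrix}
11&24&45&76&1&4&11\\
4&11&24&45&0&1&4\\
1&4&11&24&0&0&1\\
0&1&4&11&0&0&0\\
10&20&35&56&1&4&10\\
4&10&20&35&0&1&4\\
0&0&0&0&0&0&1
\end{smallmatrix}\right)
\qquad\text{and}\qquad
\left(\begin{smallmatrix}
11&24&45&76&0&3&11\\
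4&11&24&45&-1&0&4\\
1&4&11&24&-1&-1&1\\
0&1&4&11&-1&-1&0\\
11&21&36&57&1&4&11\\
5&11&21&36&0&1&5\\
0&0&0&0&0&0&1
\end{smallmatrix}\right).
\]
Reduce them modulo $2$. For the first form, $\Rad b$ is spanned by $v_1+v_3$,
$v_2+v_4$ and $v_5+v_7$, and $b(x,x)$ vanishes on it. For the second,
$x=v_1+v_2+v_5+v_7$ lies in $\Rad b$ and has $b(x,x)=1$.
\end{ex}

\begin{remark}
Theorem~\ref{thm:main} disproves the conjecture as stated in \cite{Iy1}. It does
not decide the cases in which $d=3$ or $d\geq4$ is even, or in which
${}^\perp T$ is the whole module category. Nor does it apply to noncommutative
crepant resolutions of commutative rings. Both of our objects have $4m+3$
isomorphism classes of indecomposable summands, so they do not answer the
weaker question of whether this number is an invariant.
\end{remark}

\begin{thebibliography}{BHH}

\bibitem[AB]{AB}
M. Auslander and R.-O. Buchweitz.
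\textit{The homological theory of maximal Cohen--Macaulay approximations.}
M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[AZ]{AZ}
M. Artin and J. J. Zhang.
\textit{Noncommutative projective schemes.}
Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BHH]{BHH}
Q. Bin, Y. Han and W. Hu.
\textit{Higher cluster tilting objects in locally finite triangulated categories.}
Preprint arXiv:2607.19916, July 2026.

\bibitem[BM]{BM}
K. Baur and R. J. Marsh.
\textit{A geometric description of $m$-cluster categories.}
Trans. Amer. Math. Soc. \textbf{360} (2008), 5789--5803.

\bibitem[Buc]{Buc}
R.-O. Buchweitz.
\textit{Maximal Cohen--Macaulay modules and Tate cohomology.}
Mathematical Surveys and Monographs 262, Amer. Math. Soc., 2021.

\bibitem[DI]{DI}
E. Darp\"o and O. Iyama.
\textit{$d$-representation-finite self-injective algebras.}
Adv. Math. \textbf{362} (2020), 106932.

\bibitem[Dug]{Dug}
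A. Dugas.
\textit{Stable auto-equivalences for local symmetric algebras.}
J. Algebra \textbf{449} (2016), 22--49.

\bibitem[Han]{Han}
N. Hanihara.
\textit{Cluster categories of formal DG algebras and singularity categories.}
Forum Math. Sigma \textbf{10} (2022), e35.

\bibitem[Hap]{Hap}
D. Happel.
\textit{Triangulated categories in the representation theory of finite
dimensional algebras.}
LMS Lecture Note Series 119, Cambridge University Press, 1988.

\bibitem[HI]{HI}
N. Hanihara and O. Iyama.
\textit{Silting correspondences and Calabi--Yau dg algebras.}
Preprint, 2025.

\bibitem[HX]{HX}
W. Hu and C. Xi.
\textit{$\mathcal D$-split sequences and derived equivalences.}
Adv. Math. \textbf{227} (2011), 292--318.

\bibitem[IW]{IW}
O. Iyama and M. Wemyss.
\textit{On the noncommutative Bondal--Orlov conjecture.}
J. Reine Angew. Math. \textbf{683} (2013), 119--128.

\bibitem[Iy1]{Iy1}
O. Iyama.
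\textit{Auslander correspondence.}
Adv. Math. \textbf{210} (2007), 51--82.

\bibitem[Iy2]{Iy2}
O. Iyama.
\textit{Cluster tilting for higher Auslander algebras.}
Adv. Math. \textbf{226} (2011), 1--61.

\bibitem[Kel]{Kel}
B. Keller.
\textit{On triangulated orbit categories.}
Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[LS]{LS}
L. Le Bruyn and S. P. Smith.
\textit{Homogenized $\mathfrak{sl}(2)$.}
Proc. Amer. Math. Soc. \textbf{118} (1993), 725--730.

\bibitem[MY]{MY}
H. Minamoto and K. Yamaura.
\textit{The Happel functor and homologically well-graded Iwanaga--Gorenstein
algebras.}
J. Algebra \textbf{565} (2021), 441--488.

\bibitem[Orl]{Orl}
D. Orlov.
\textit{Derived categories of coherent sheaves and triangulated categories of
singularities.}
In: Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270,
Birkh\"auser, 2009, 503--531.

\bibitem[ST]{ST}
P. Seidel and R. Thomas.
\textit{Braid group actions on derived categories of coherent sheaves.}
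Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[VdB]{VdB}
M. Van den Bergh.
\textit{Non-commutative crepant resolutions.}
In: The Legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}
\end{document}
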